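\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}\def\cN{\mathcal{N}}\def\cD{\mathcal{D}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Global normal form and nondegeneracy of frequencies\\ of sine-Gordon and modified KdV maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tran, van der Kamp and Quispel proved that the integrals of the $(p,-1)$-reductions of the lattice sine-Gordon and modified Korteweg--de Vries (mKdV) equations are in involution. We determine the dynamics of the positive solutions of all $(p,-q)$-reductions with positive parameters. Each map is globally symplectically conjugate to a Birkhoff normal form on $\C^n$ with an explicit Hamiltonian. Apart from one periodic case, the frequency map of every sine-Gordon map is nondegenerate at every point and is injective on the regular tori. The same holds for mKdV maps with two equal coefficients. For the other mKdV maps we prove generic nondegeneracy and show that degenerate tori can occur. It follows that the maps have no further continuous integrals. The proof is based on a formula for the Hessian of the Hamiltonian as a signed sum of $n+1$ squares.
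\end{abstract}

\section{Introduction}
Periodic reductions of integrable lattice equations give families of maps of unbounded dimension, and the trace of a monodromy matrix supplies their integrals \cite{QCPN}. Involutivity of such integrals was obtained for $(p,-p)$-reductions in \cite{CNP}. For the $(p,-1)$-reductions of the sine-Gordon, mKdV and potential KdV equations it was proved by Tran, van der Kamp and Quispel \cite{TKQ}, using the closed forms of \cite{KRQ} for the first two. Later work treats complete integrability \cite{Tran,HKQT} and more general reductions \cite{TKQ2,HK}. A general source of commuting integrals of this kind is \cite{GK}. For KdV and mKdV maps with few degrees of freedom, interpolating Hamiltonians were computed in \cite{ANN}.

Complete integrability does not say how the invariant tori fit together, how the frequencies vary from torus to torus, or whether further integrals exist. In the plane, monotonicity of the rotation number is a classical problem \cite{Dui}; for the Lyness map it was Zeeman's conjecture, proved in \cite{BC}. In this paper we answer these questions for sine-Gordon and mKdV maps of every dimension. We know of no earlier result of this kind for these families in arbitrary dimension.

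Recall that a symplectic map of the form
\[
z_k\mapsto e^{i\,\partial S/\partial J_k}z_k,\qquad z\in\C^n,\quad J_k=|z_k|^2/2,\quad S=S(J),
\]
is said to be in \emph{Birkhoff normal form}. Its \emph{frequency map} is $\nabla S$. It is \emph{nondegenerate} at $J$ if the Hessian of $S$ is invertible there. This is the twist hypothesis of KAM theory.

Let $p,q\ge1$ be coprime and put $N=p+q$. We study the equations
\begin{align}
\text{sine-Gordon:}\quad&\alpha_1(v_iv_{i+N}-v_{i+q}v_{i+p})+\alpha_2v_iv_{i+q}v_{i+p}v_{i+N}-\alpha_3=0,\label{sG}\\
\text{mKdV:}\quad&\beta_1(v_iv_{i+p}-v_{i+q}v_{i+N})+\beta_2v_iv_{i+q}-\beta_3v_{i+p}v_{i+N}=0.\label{mK}
\end{align}
The case $q=1$ is that of \cite{TKQ}. Throughout, the parameters and the $v_i$ are positive. We set
\[
\begin{array}{llll}
\text{sine-Gordon:}&\kappa=\sqrt{\alpha_2\alpha_3}/\alpha_1,&\epsilon=(-1)^q,&\tau=0,\\[2pt]
\text{mKdV:}&\kappa=\sqrt{\beta_2\beta_3}/\beta_1,&\epsilon=1,&\tau=\frac q2\log(\beta_2/\beta_3),
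\end{array}
\]
and $N_*=N+(1-\epsilon)/2$, $n=\lfloor (N_*-1)/2\rfloor$. We assume $n\geq1$. After scaling symmetries are divided out, the shift $i\mapsto i+1$ is a symplectic map $\Phi$ of a space $X\cong\R^{2n}$, with commuting integrals $I_1,\dots,I_n$. We prove the following.
\begin{itemize}
\item $\Phi$ is conjugate on all of $X$ to a Birkhoff normal form, in which $S$ equals $H/N$ up to a linear function and $H$ is the explicit integral \eqref{H} (Theorem \ref{T:nf}). For $\kappa=1$ we have $H=0$ and $\Phi$ is periodic.
\item If $\kappa\neq1$ and $\tau=0$, the Hessian of $H$ is nondegenerate everywhere, of Lorentzian signature. The frequency map is injective on the regular tori and obeys sharp explicit bounds (Theorem \ref{T:twist}).
\item If $\kappa\neq1$ and $\tau\ne0$, the Hessian has corank at most one and is generically nondegenerate. For large $|\tau|$ it does degenerate (Theorem \ref{T:tau}).
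\item If $\kappa\ne1$, every continuous integral is a function of $I_1,\dots,I_n$ (Corollary \ref{C:int}).
\end{itemize}

Several tools come from finite-gap theory. Our actions are analogues of those in \cite{FM} and of the areas of amoeba holes in \cite{KO}. The model for Theorem \ref{T:nf} is the theorem of Henrici and Kappeler on the periodic Toda lattice \cite{HeK}. The description of a B\"acklund transformation as a translation on a Jacobian is standard \cite{KV}. Proving nondegeneracy by counting zeros of normalised differentials goes back to Krichever and to Bikbaev and Kuksin, who treated partial differential equations \cite{BK,Bik}.

In section 2 we set up the phase space and give a short proof of involutivity for all $p,q$. Section 3 contains the normal form and section 4 the results on frequencies. The lemmas are proved in two appendices.

\section{Involutivity of the integrals}
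\subsection{The phase space}
Put $u_{l,m}=v_{ql+pm}$ and define
\[
w_{l,m}=\bigl((\alpha_2/\alpha_3)^{1/4}u_{l,m}\bigr)^{(-1)^m}\ \ \text{for \eqref{sG}},\qquad
w_{l,m}=(\beta_3/\beta_2)^{m/2}u_{l,m}\ \ \text{for \eqref{mK}}.
\]
Both equations then become
\begin{equation}\label{w}
\frac{w_{l+1,m+1}}{w_{l,m}}=\frac{w_{l,m+1}+\kappa w_{l+1,m}}{\kappa w_{l,m+1}+w_{l+1,m}},\qquad w_{l+p,m-q}=e^\tau w_{l,m}^{\epsilon}.
\end{equation}
A \emph{staircase} is a lattice path with steps $(1,0)$ and $(0,-1)$ that is invariant under translation by $(p,-q)$. Let $w_j=e^{h_j}$ be the values along a staircase, so that $h_{j+N}=\epsilon h_j+\tau$. Positive solutions of \eqref{w} correspond bijectively to points $(h_0,\dots,h_{N-1})\in\R^N$. Define
\[
\omega=\sum_{j=0}^{N-1}dh_j\wedge dh_{j+1},\qquad y_j=h_{j+1}-h_{j-1}.
\]
Contracting $\omega$ with a vector $\dot h$ gives $\sum\dot h_j\,dy_j$. So the kernel of $\omega$ is given by $\dot h_{j+1}=\dot h_{j-1}$ and $\dot h_{j+N}=\epsilon \dot h_j$. It has dimension $N-2n$ and generates scaling symmetries of \eqref{w}. Let $X$ be the quotient by this kernel. It is a symplectic affine space of dimension $2n$, whose points are distinguished by the $y_j$. The Hamiltonian flow of a function $F(y)$ is $\dot h_j=\partial F/\partial y_j$. For $q=1$ we recover the reduced spaces and brackets of \cite{TKQ}.

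Flipping a corner of the staircase adds a function of $y_j$ to $h_j$, which preserves $\omega$. Any two staircases are related by flips, so lattice translations act symplectically on $X$. When $\tau=0$, so does the inversion $w\mapsto1/w$. The map $\Phi$ is a translation, possibly followed by the inversion in the sine-Gordon case. The map $\Phi^N$ is the translation by $(1,1)$, followed by the inversion in the sine-Gordon case.

\subsection{The monodromy matrix}
Let $f_j=w_jw_{j+1}$. Let $k_j=1$ on horizontal edges and $k_j=1/\kappa$ on vertical edges. Put
\[
L_j=\begin{pmatrix}1&-sk_jf_j\\ sk_j/f_j&1\end{pmatrix},\quad K=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
G=\begin{cases}\diag(e^{-\tau},e^{\tau}),&\epsilon=1,\\ sK,&\epsilon=-1.\end{cases}
\]
The first equation in \eqref{w} says that a flip does not change the product of two consecutive matrices $L_j$. The second gives $L_{j+N}=G^{-1}L_jG$. Hence
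\[
M_j=GL_{j+N-1}\cdots L_j=\begin{pmatrix}A_j&sB_j\\ sC_j&D_j\end{pmatrix}
\]
depends only on the vertex $j$, and $M_{j+1}=L_jM_jL_j^{-1}$. Here $A_j,\dots,D_j$ are polynomials in $\mu=s^2$. We omit the index $j=0$ and write
\[
T=A+D,\qquad Z_j=D_j-A_j,\qquad \Lambda=\det M=\mu^{(1-\epsilon)/2}(1+\mu)^p(1+\mu/\kappa^2)^q .
\]
Multiplying out gives two facts.
\begin{itemize}
\item[(M1)] $B$ and $C$ have degree at most $n$. The values $A(0),D(0)$ are $e^{-\tau},e^{\tau}$ if $\epsilon=1$, and are zero if $\epsilon=-1$. If $N_*=2n+1$, then $A$ and $D$ have degree at most $n$. If $N_*=2n+2$, both have leading term $\kappa^{-q}(-\mu)^{n+1}$.
\item[(M2)] $A$, $D$ and $-B$ are nonzero polynomials in $-\mu$ with nonnegative coefficients.
\end{itemize}
Let $I_r$ be the coefficient of $(-\mu)^r$ in $T$, for $1\le r\le n$. The other coefficients are constant, so every variation of $T$ has the form $\delta T=\mu P(\mu)$ with $\deg P<n$. Translations and the inversion conjugate $M$, so the $I_r$ are integrals. For $q=1$ they are constant multiples of the multi-sum integrals of \cite{KRQ,TKQ}. The first one is
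\[
I_1=\sum_{0\le i<j<N}k_ik_j\Bigl(e^{-\tau}\frac{f_j}{f_i}+e^{\tau}\frac{f_i}{f_j}\Bigr)\ \ (\epsilon=1),\qquad I_1=\sum_{0\le j<N}k_j\Bigl(f_j+\frac1{f_j}\Bigr)\ \ (\epsilon=-1).
\]
As $y_j=\log(f_j/f_{j-1})$, the function $I_1$ is proper on $X$.

\begin{lemma}\label{L:lax}
We have $dT=\frac12\sum_{j=0}^{N-1}Z_j\,dy_j$. Along the Hamiltonian flow of $T(\xi)$ we have $\dot M_j=[V_j,M_j]$, where
\[
V_j=\frac1{\xi-\mu}\begin{pmatrix}-\mu Z_j(\xi)/2&s\xi B_j(\xi)\\ s\xi C_j(\xi)&\mu Z_j(\xi)/2\end{pmatrix}.
\]
\end{lemma}
Taking the trace and the upper right entry, we obtain the following.
\begin{corollary}\label{C:inv}
The integrals $I_1,\dots,I_n$ are in involution. Along the flow of $T(\xi)$,
\begin{equation}\label{Bdot}
\dot B(\mu)=\frac{\xi B(\xi)Z(\mu)-\mu Z(\xi)B(\mu)}{\xi-\mu}.
\end{equation}
\end{corollary}

\section{Normal form of the maps}
\subsection{Actions and angles}
Let $R=T^2-4\Lambda=Z^2+4\mu BC$. The lemmas of this section are proved in Appendix A.

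\begin{lemma}\label{L:spec}
At every point of $X$ the following hold.
\begin{enumerate}
\item $B$ has $n$ simple positive roots $x_1<\dots<x_n$, and
\[
R=-c(\mu-e_0)\prod_{k=1}^n(\mu-e_k^-)(\mu-e_k^+),
\]
where $c>0$ and $0\le e_0<e_1^-\le x_1\le e_1^+<e_2^-\le\dots\le e_n^+$. On $\Delta_k=[e_k^-,e_k^+]$ the sign of $T$ is $(-1)^k$.
\item $e_0=0$ if and only if $\tau=0$. If $e_0>0$, then $0<T\le T(0)$ on $[0,e_0]$.
\item The numbers $x_k$ and $\nu_k=Z(x_k)$ determine the point of $X$.
\end{enumerate}
\end{lemma}
We call $\Delta_k$ a \emph{gap}. It is \emph{open} if $e_k^-<e_k^+$ and \emph{closed} otherwise. Let $X^\circ$ be the set where all gaps are open. By part 3 and invariance of domain, $(x_k,\nu_k)_k:X\to\R^{2n}$ is an open map. So the set where all $\nu_k\neq0$ is dense. This set lies in $X^\circ$, because $\nu_k^2=R(x_k)$.

Define the actions
\[
J_k=\frac1\pi\int_{\Delta_k}\operatorname{arccosh}\frac{|T|}{2\sqrt\Lambda}\,\frac{d\mu}\mu .
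\]
Thus $J_k\geq0$, with equality exactly when $\Delta_k$ is closed.

\begin{lemma}\label{L:act}
Near each attained value of $I=(I_1,\dots,I_n)$, the map $I\mapsto J$ extends to a real analytic local diffeomorphism. The map $J:X\to\R^n$ is proper.
\end{lemma}

We may therefore define polynomials $P_j$ of degree less than $n$ by $\partial T/\partial J_j=\mu P_j$. On $X^\circ$ the curve $\Gamma:\nu^2=R(\mu)$ has genus $n$. Let $a_k$ be its real oval over $\Delta_k$, oriented so that $(-1)^kd\mu/\nu>0$. Put
\[
\rho=\frac{T+\nu}2,\qquad Y=\frac12\log\frac{T+\nu}{T-\nu}=\log\frac{\rho}{\sqrt\Lambda}.
\]
Then $2\pi J_k=\oint_{a_k}Y\,d\mu/\mu$, and $\delta Y=\delta T/\nu$ at fixed $\mu$. Hence the holomorphic differentials $\psi_j=P_j\,d\mu/\nu$ satisfy $\oint_{a_k}\psi_j=2\pi\delta_{jk}$. On each level set of $I$ in $X^\circ$ we define, up to additive constants,
\[
\varphi_j=-\sum_{k=1}^n\int^{(x_k,\nu_k)}\psi_j \pmod{2\pi},
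\]
where the $k$th integral is taken along $a_k$.

For $\mu<0$ we take $\nu>0$, so that $\rho(\mu)>0$ is the larger eigenvalue of $M$. With $\mu_1=-1$ and $\mu_2=-\kappa^2$, our Hamiltonian is
\begin{equation}\label{H}
H=\int_{\mu_1}^{\mu_2}\log\rho\,\frac{d\mu}{\mu}=2\int_1^\kappa\log\rho(-\lambda^2)\,\frac{d\lambda}\lambda .
\end{equation}
It is a real analytic function of $I$.

\begin{lemma}\label{L:ang}
On each level set of $I$ in $X^\circ$ the map $\varphi$ to $\T^n=\R^n/2\pi\Z^n$ is injective. The flow of $J_k$ satisfies $\dot\varphi_j=\delta_{jk}$. The translation of $w$ by $(1,1)$ adds $\partial H/\partial J_j$ to $\varphi_j$.
\end{lemma}

\subsection{Global coordinates}
Write $\cO=(0,\infty)^n$. We use the following extension of Delzant's theorem \cite[Theorem 1.3 and \S6]{KL}. A connected symplectic $2n$-manifold with an effective Hamiltonian $\T^n$-action and a proper moment map is determined by its moment image, up to an equivariant symplectomorphism that preserves the moment map.

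\begin{theorem}\label{T:nf}
There is a $C^\infty$ diffeomorphism $X\to\C^n$, with components $z_k=\sqrt{2J_k}\,e^{i\vartheta_k}$, which carries $\omega$ to $\sum d\vartheta_k\wedge dJ_k$ and has the following properties.
\begin{enumerate}
\item The integrals $I_r$ and $H$ are real analytic functions of $J\in\overline\cO$. The map $J\mapsto I$ is injective, with invertible Jacobian. In particular every level set of $I$ is a single torus.
\item There are constants $\theta_k\in\frac\pi N\Z$ such that $\Phi$ is given on all of $\C^n$ by
\[
z_k\mapsto\exp\Bigl(i\theta_k+\frac iN\frac{\partial H}{\partial J_k}\Bigr)z_k .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The flows of the $J_k$ commute by Corollary \ref{C:inv}. They are complete because $I_1$ is proper. By Lemma \ref{L:ang} they are $2\pi$-periodic on $X^\circ$, hence on $X$ by density. This defines a Hamiltonian $\T^n$-action with proper moment map $J$. The same lemma shows that the action is free and transitive on each level set of $I$ in $X^\circ$.

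In particular $J$ is a submersion on $X^\circ=J^{-1}(\cO)$. So $J(X)\cap\cO$ is nonempty, open and closed in $\cO$. Since $J(X)$ is closed, it equals $\overline\cO$. This is also the moment image of the standard action on $\C^n$, and the quoted theorem gives the coordinates $z_k$.

The $I_r$ are invariant under the action, so they are continuous functions of $J$. Conversely $J$ is a function of $I$. Lemma \ref{L:act} now gives part 1.

A symplectic map that preserves $I$ commutes with the action. It therefore rotates the torus over $J\in\cO$ by an element of $\T^n$ that depends continuously on $J$. For the translation by $(1,1)$ this element is $\nabla H$. For the inversion it has order at most two, so it is constant. Hence, if $\Phi$ rotates by $\Theta(J)$, then $N\Theta-\nabla H\in\pi\Z^n$. As $\cO$ is connected, $\Theta-\nabla H/N$ is constant. This proves part 2 on $X^\circ$, and by continuity on $X$.
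\end{proof}

\section{Nondegeneracy of the frequencies}
We state the results for $\kappa>1$. For $\kappa<1$ they hold, with the same proofs, after $H$ is replaced by $-H$. We identify a tangent vector $\delta J$ with the polynomial $P=\sum P_j\,\delta J_j$, and write $H''[P]$ for the Hessian of $H$ in the variables $J$, evaluated on this vector. The next two lemmas are proved in Appendix B.

\begin{lemma}\label{L:hess}
Let $\kappa>1$ and $J\in\overline\cO$.
\begin{enumerate}
\item There are points $c_0\in(\mu_2,\mu_1)$ and $c_k\in\Delta_k$, and numbers $m_0<0$ and $m_1,\dots,m_n>0$, such that
\begin{equation}\label{squares}
H''[P]=\sum_{k=0}^nm_kP(c_k)^2 .
\end{equation}
\item If $\tau=0$ and $J\ne0$, then $H''$ is negative on some vector $\delta J$ that has $\delta J_k=0$ whenever $J_k=0$.
\item At $J=0$ there are linear coordinates $X_1,\dots,X_n$ on the tangent space in which $H''$ is a positive multiple of
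\begin{equation}\label{origin}
\frac12\sum_{k=1}^n\frac{c_k}{c_k-e_0}X_k^2-\frac{c_0}{c_0-e_0}\Bigl(\sum_{k=1}^nX_k\Bigr)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:grad}
Let $\kappa>1$. Then $0<\partial H/\partial J_k\le\pi$ on $\overline\cO$, and $\nabla H\to0$ as $|J|\to\infty$.
\end{lemma}

A nonzero $P$ cannot vanish at all of $c_1,\dots,c_n$. So \eqref{squares} shows that
\begin{equation}\label{hyper}
H''\text{ is positive definite on the hyperplane }P(c_0)=0 .
\end{equation}

\subsection{The case $\tau=0$}
This case contains all sine-Gordon maps, and the mKdV maps with $\beta_2=\beta_3$. Define $s_1<\dots<s_n$ by
\[
p\arctan s_k+q\arctan(s_k/\kappa)=k\pi-(1-\epsilon)\pi/4 .
\]

\begin{theorem}\label{T:twist}
Let $\tau=0$ and $\kappa>1$.
\begin{enumerate}
\item At every point of $\overline\cO$ the Hessian of $H$ has $n-1$ positive eigenvalues and one negative eigenvalue.
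\item $\nabla H$ is a real analytic diffeomorphism of $\cO$ onto an open subset of $\R^n$.
\item On $\cO$ we have
\[
0<\frac{\partial H}{\partial J_k}<2\arctan s_k-2\arctan(s_k/\kappa).
\]
The upper bounds are the limits as $J\to0$, and the lower bounds are the limits as $|J|\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{hyper}, part 1 only requires one negative direction. For $J\neq0$ this is Lemma \ref{L:hess}(2). For $J=0$ take $X_1=1$ and all other $X_k=0$ in \eqref{origin}, where $e_0=0$.

Let $J\ne0$ and $\mathcal K=\{k:J_k>0\}$. The same argument applies within the subspace $\delta J_k=0$, $k\notin\mathcal K$. It shows that the principal minor of the Hessian indexed by $\mathcal K$ is negative.

For part 2 we use a degree count of the kind used for complementarity problems \cite{KS}. For $\zeta\in\R^n$ let $\zeta^+=\max(\zeta,0)$ and $\zeta^-=\min(\zeta,0)$, componentwise. Put
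\[
\Psi(\zeta)=\nabla H(\zeta^+)+\zeta^- .
\]
If $\Psi(\zeta)$ stays in a compact subset of $\cO$, then the components of $\nabla H(\zeta^+)$ stay away from zero. By Lemma \ref{L:grad}, $\zeta^+$ is then bounded, and hence so is $\zeta^-$. Thus $\Psi$ is proper over $\cO$ and has a constant degree there. This degree is zero, since the components of $\Psi$ are at most $\pi$.

On the open orthant where exactly the coordinates in $\mathcal K\neq\emptyset$ are positive, the Jacobian of $\Psi$ is the above minor, so it is negative. On the negative orthant $\Psi$ is the translation by $\nabla H(0)$. Take $\xi\in\cO$ outside the image of the coordinate hyperplanes, which is a null set. Since the degree is zero, $\xi$ has as many preimages outside the negative orthant as inside it. This number is $1$ if $\xi<\nabla H(0)$ componentwise, and $0$ otherwise.

By part 1, $\nabla H$ is a local diffeomorphism on $\cO$. If it took some value twice, it would take an open set of values twice, which contradicts the count. This proves part 2. The count also shows that the image lies in $\{\xi\le\nabla H(0)\}$. The inequalities are strict because the image is open.

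It remains to compute $\nabla H(0)$. For $w\equiv1$ and $s>0$, the matrix $M/\sqrt\Lambda$ is the rotation by $p\arctan s+q\arctan(s/\kappa)+(1-\epsilon)\pi/4$. So all gaps are closed and $\Delta_k=\{s_k^2\}$. The normalisation of $\psi_k$ gives
\[
\psi_k=\pm\frac{s_k\,d\mu}{(s_k^2-\mu)\sqrt{-\mu}}\qquad(\mu<0).
\]
Integrating from $\mu_1$ to $\mu_2$, with the sign fixed by Lemma \ref{L:grad}, gives the stated upper bound.
\end{proof}

\subsection{The case $\tau\neq0$}
\begin{theorem}\label{T:tau}
Let $\tau\ne0$ and $\kappa>1$. The Hessian of $H$ has at least $n-1$ positive eigenvalues everywhere, and it is nondegenerate outside a proper analytic subset of $\cO$. For fixed $p,q,\kappa$ and all sufficiently large $|\tau|$, it is degenerate at some point of $\cO$.
\end{theorem}
\begin{proof}
The first claim is \eqref{hyper}. On the $J_1$-axis, $\partial H/\partial J_1$ is positive and tends to zero. So $\partial^2H/\partial J_1^2<0$ at some point of this axis. By \eqref{hyper} the determinant of the Hessian is negative there. Being analytic, it does not vanish identically on $\cO$.

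For the last claim it suffices to show that the determinant is positive at $J=0$. There all gaps are closed, and formula \eqref{dY} below, with its residues, reduces on $(-\infty,e_0)$ to
\[
dY=-\frac12\Bigl(\frac{p\sqrt{e_0-\mu_1}}{\mu-\mu_1}+\frac{q\sqrt{e_0-\mu_2}}{\mu-\mu_2}\Bigr)\frac{d\mu}{\sqrt{e_0-\mu}} .
\]
We have $Y(0)=|\tau|$ and $Y(e_0)=0$. The integral of $dY$ over $[0,e_0]$ is bounded when $e_0$ is bounded, so $e_0\to\infty$ as $|\tau|\to\infty$. Since $c_0$ is bounded, eventually $c_0/(c_0-e_0)<1/(2n)$. Also $c_k/(c_k-e_0)>1$ for $k\geq1$. By the Cauchy--Schwarz inequality, \eqref{origin} is then positive definite.
\end{proof}

\begin{corollary}\label{C:int}
Let $\kappa\ne1$, with $\tau$ arbitrary. Every continuous integral of $\Phi$ on $X$ is a function of $I_1,\dots,I_n$. The periodic points of $\Phi$ are dense in $X$.
\end{corollary}
\begin{proof}
The frequency map is a local diffeomorphism on a dense open subset of $\cO$. So the tori on which $\Phi$ is periodic are dense, and so are the tori on which its orbits are dense. A continuous integral is constant on each torus of the second kind. By continuity it is constant on every torus.
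\end{proof}

\section{Discussion}
For the sine-Gordon and mKdV maps with positive data, we have strengthened involutivity to a global normal form and determined when the frequencies are nondegenerate everywhere, generically, or nowhere, except that for $\tau\ne0$ we have not located the exact threshold in $|\tau|$. In particular, no map with $\kappa\neq1$ is superintegrable. Coprimality of $p$ and $q$ was needed only to define $\Phi$. The results on $H$ hold for the diagonal translation on every periodic staircase.

We have not treated parameters of mixed sign, or the potential KdV maps of \cite{TKQ}. For the latter Theorem \ref{T:nf} has no direct analogue: the reduced map $(u_1,u_2)\mapsto(u_2,\gamma/u_2-u_1-u_2)$ has hyperbolic fixed points when $\gamma>0$. It would also be interesting to describe the image of $\nabla H$ exactly.

\appendix
\section{Properties of the monodromy matrix}
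We fix an edge $j$, omit its index, and mark quantities at the vertex $j+1$ with a hat. Comparing entries in $\hat ML=LM$ and using $\hat A+\hat D=A+D$ gives
\begin{equation}\label{edge}
\begin{gathered}
\hat B-B=-\frac{kf}2(Z+\hat Z),\qquad \hat C-C=-\frac k{2f}(Z+\hat Z),\\
\hat Z-Z=2\mu k\,(fC+\hat B/f)=2\mu k\,(f\hat C+B/f).
\end{gathered}
\end{equation}
At $\mu=-1/k^2$ the rightmost factor $L$ of $M$ annihilates $(skf,1)^T$. Therefore
\begin{equation}\label{ker}
B(-1/k^2)=-kf\,A(-1/k^2).
\end{equation}

\subsection{Proof of Lemma \ref{L:lax}}
From $dL_j=\frac12[\diag(1,-1),L_j]\,d\log f_j$ we get
\[
dT=\tfrac12\sum(Z_j-Z_{j+1})\,d\log f_j=\tfrac12\sum Z_j\,dy_j .
\]
Here we used $Z_{j+N}=\epsilon Z_j$ and $d\log f_{j+N}=\epsilon\,d\log f_j$. The flow of $T(\xi)$ thus has $\dot f/f=\frac12(Z+\hat Z)(\xi)$.

Put $a=-\mu/(2(\xi-\mu))$ and $b=\xi/(\xi-\mu)$, and apply \eqref{edge} at $\xi$. The diagonal entries of $\hat VL-LV$ are $\pm(a+\mu b/(2\xi))(\hat Z-Z)(\xi)=0$. The off-diagonal entries are $-skf^{\pm1}(a+b/2)(Z+\hat Z)(\xi)$, and $a+b/2=1/2$. Hence $\dot L=\hat VL-LV$. Since $V_{j+N}=G^{-1}V_jG$, the claim follows.\qed

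\subsection{Proof of Lemma \ref{L:spec}}
Follow the direction of $M(s)(0,1)^T$ as $s$ runs from $0$ to $\infty$. Each $L_j$ starts at the identity and ends by turning the coordinate axes through $\pi/2$. So the angle from $(0,1)^T$ moves continuously from $(N_*-N)\pi/2$ to $N_*\pi/2>n\pi$. It passes through $\pi,\dots,n\pi$. This gives $n$ positive roots $x_k$ of $B$, at which $D$ has sign $(-1)^k$. By (M1) they are simple and there are no others. At $x_k$ we have $AD=\Lambda>0$, so $(-1)^kT(x_k)>0$. Also $R(x_k)=\nu_k^2\ge0$.

Next we find points $0<t_0<x_1<t_1<\dots<x_n<t_n$ with $R(t_i)<0$. For $0<i<n$ take a root of $T$. If $\epsilon=1$, then $T(0)>0$ and $t_0$ can also be a root of $T$. If $\epsilon=-1$, then $R(0)=0$ and $R'(0)=-4$, so any small $t_0$ will do. If $N_*$ is even, the leading term in (M1) gives a root $t_n$ of $T$. If $N_*$ is odd, then $R\to-\infty$ and any large $t_n$ will do.

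Each interval $(t_{k-1},t_k)$ now contains at least two roots of $R$, counted with multiplicity. There is one more in $[0,t_0)$, since $R(0)=4\sinh^2\tau$. As $\deg R\le2n+1$, these are all the roots. On a gap $T^2\geq4\Lambda>0$, so $T$ keeps its sign there. This proves part 1 and the first claim of part 2. If $\epsilon=1$, the roots of $T$ found above are all its roots, and they exceed $e_0$. So $T$ is positive and decreasing on $[0,e_0]$.

For part 3, the equations $D-A=\nu_k$ and $AD=\Lambda$, together with the known signs, determine $A(x_k)$ and $D(x_k)$. By (M1) these values determine $A$ and $D$. We may assume $B(0)=-1$. This is automatic if $\epsilon=-1$, and is achieved by rescaling $w$ if $\epsilon=1$. Then $B$ is determined, and so is $C$, by $AD-\mu BC=\Lambda$. Now \eqref{ker} and (M2) give $f_0$, hence $M_1$, hence $f_1$, and so on. Thus all the $y_j$ are determined.\qed

\subsection{Proof of Lemma \ref{L:act}}
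Replace $a_k$ by a small loop around $\Delta_k$ in the $\mu$-plane. The function $\nu$ is single valued on this loop, whether the gap is open or closed. Integration by parts gives $2\pi J_k=-\oint\log\mu\,dY$. This is analytic in the coefficients of $T$, and $2\pi\,\delta J_k=\oint P\,d\mu/\nu$.

For an open gap the last integral is $\pm2\int_{\Delta_k}P\,d\mu/\sqrt R$. For a closed gap it is a nonzero multiple of $P(e_k^\pm)$. So $\delta J=0$ forces $P$ to have a root in each of the $n$ gaps, and then $P=0$. This proves the first claim.

Take a sequence in $X$ that leaves every compact set. Since $I_1$ is proper, the norm $\|T\|$ of the coefficient vector tends to infinity. Along a subsequence, $T/\|T\|$ tends to a polynomial $T_\infty\ne0$. Choose a compact interval in $(0,\infty)$, of positive length, that contains no root of $T_\infty$. On it $|T|/\sqrt\Lambda\to\infty$ uniformly. By Lemma \ref{L:spec} this interval eventually lies in a gap. Hence $\sum J_k\to\infty$.\qed

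\subsection{Proof of Lemma \ref{L:ang}}
The map $a_1\times\dots\times a_n\to\T^n$ that defines $\varphi$ is a local diffeomorphism, because $\det(P_j(x_k))\neq0$. It induces an isomorphism of fundamental groups, so it is a diffeomorphism. Injectivity of $\varphi$ now follows from Lemma \ref{L:spec}(3).

By \eqref{Bdot}, the flow of $T(\xi)$ has $\dot x_k=-\xi B(\xi)\nu_k/((\xi-x_k)B'(x_k))$. Where all $\nu_k\ne0$, Lagrange interpolation gives
\[
\dot\varphi_j=\xi B(\xi)\sum_k\frac{P_j(x_k)}{(\xi-x_k)B'(x_k)}=\xi P_j(\xi)=\frac{\partial T(\xi)}{\partial J_j}.
\]
By continuity this holds on all of $X^\circ$. Each $J_k$ is a function of $n$ values $T(\xi)$, so the chain rule gives $\dot\varphi_j=\delta_{jk}$ for the flow of $J_k$.

Now consider one edge. By \eqref{edge} we may put
\[
U=\frac{2B}{kf}-Z=\frac{2\hat B}{kf}+\hat Z .
\]
The same relations give $(1+k^2\mu)\hat B=B-kfZ-\mu k^2f^2C$, whence
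\[
R-U^2=-\frac4{k^2f^2}(1+k^2\mu)B\hat B .
\]
By \eqref{ker}, $U=-T$ at $\mu=-1/k^2$. Let $\sigma$ be the involution $\nu\mapsto-\nu$. Let $\cD=\sum_i(x_i,\nu_i)$, and let $O$ be the point over $-1/k^2$ with $\nu=T>0$. Since $\deg U\le n$, the function $\nu-U$ has divisor
\[
\sigma\cD+\hat\cD+\sigma O-(2n+1)\infty .
\]
Hence $\hat\cD-\cD$ is linearly equivalent to $O-\infty$. By Abel's theorem, $\hat\varphi_j-\varphi_j=-\int_\infty^O\psi_j$ modulo periods, where we integrate over the negative axis. Both sides are real, and the real vectors of the period lattice form $2\pi\Z^n$. So the identity holds modulo $2\pi$.

Write $O_1,O_2$ for the points $O$ over $\mu_1,\mu_2$. The translation by $(1,1)$ is a horizontal step followed by the inverse of a vertical step. It therefore adds $\int_{O_1}^{O_2}\psi_j$ to $\varphi_j$. This equals $\partial H/\partial J_j$, because $\partial\log\rho/\partial J_j=\mu P_j/\nu$.\qed

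\section{Properties of $H$ with respect to the actions}
\subsection{Proof of Lemma \ref{L:hess}}
\emph{Step 1: a pencil of differentials.} Put $W=(\mu-\mu_1)(\mu-\mu_2)$. Let $\cN$ be the space of real polynomials $g$ of degree at most $n+1$ such that $g\,d\mu/(W\nu)$ has zero integral around every gap. By the proof of Lemma \ref{L:act}, these $n$ conditions are independent on the polynomials $WP$ with $\deg P<n$. So there is exactly one $g\in\cN$ with prescribed values at $\mu_1$ and $\mu_2$, and it depends continuously on $J\in\overline\cO$. The definition and the degree bound imply:
\begin{itemize}
\item[$(*)$] A nonzero $g\in\cN$ changes sign inside each open gap and vanishes at each closed gap. It has at most one further root, counted with multiplicity. In particular all its roots are real.
\end{itemize}
Differentiating $Y$ gives
\begin{equation}\label{dY}
dY=\frac{Q\,d\mu}{W\nu},\qquad Q=W\Bigl(T'-\frac{T\Lambda'}{2\Lambda}\Bigr).
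\end{equation}
By (M1), $Q$ is a polynomial of degree at most $n+1$. It lies in $\cN$, since $Y$ is single valued around each gap. The residues of $dY$ at $O_1$ and $O_2$ are $-p/2$ and $-q/2$. As they have the same sign, $Q$ changes sign on $(\mu_2,\mu_1)$. Thus $Q$ has $n+1$ simple roots: $c_0\in(\mu_2,\mu_1)$, and $c_k\in\Delta_k$, which is an interior point if $\Delta_k$ is open.

Choose $\tilde Q\in\cN$ so that $\Omega=\tilde Q\,d\mu/(W\nu)$ has residue $-1$ at $O_1$ and residue $1$ at $O_2$. Put
\[
r=\frac{\Omega}{dY}=\frac{\tilde Q}Q=r_\infty+\sum_{k=0}^n\frac{b_k}{\mu-c_k}.
\]
Then $r(\mu_1)=2/p$ and $r(\mu_2)=-2/q$. For a closed gap $b_k=0$. We claim that all the other $b_k$ are positive.

Suppose one of them vanished. Then for some real $t$ the polynomial $\tilde Q-tQ$ would have a double root at $c_k$. For $k=0$ this contradicts $(*)$. In an open gap, a double root and a sign change require three roots, which again contradicts $(*)$. Next, $(*)$ applied to all $\tilde Q-tQ$ shows that $r$ is real only on the real axis. So $r$ maps the upper half-plane into one half-plane, and the nonzero $b_k$ have a common sign. Finally, $\tilde Q$ has the same sign at $\mu_1$ and $\mu_2$, so by $(*)$ it has no root between them. Hence $r>0$ on $(c_0,\mu_1]$, and $b_0>0$. This proves the claim. In particular $r'<0$ on the real axis, away from the poles.

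\medskip
\emph{Step 2: the Hessian on $\cO$.} Let dots denote derivatives at fixed $\mu$ along a straight line in $J$-space, with $\dot T=\mu P$. Consider
\[
\eta=\ddot Y\,\frac{d\mu}\mu=\Bigl(\frac{\ddot T}\nu-\frac{T\dot T^2}{\nu^3}\Bigr)\frac{d\mu}\mu .
\]
Then $H''[P]=\int_{O_1}^{O_2}\eta$, and the $a$-periods of $\eta$ are $2\pi\ddot J_k=0$. The differential $\eta$ is odd under $\sigma$. By (M1) it is holomorphic over $\mu=0$ and $\mu=\infty$. Its poles lie at the nonzero roots $e$ of $R$ and have no residues.

Near such a root, $Y=a\sqrt{\mu-e}$ with $a$ analytic and nonzero. A local primitive $F$ of $\eta$ therefore has the polar part $a\dot e^2/(2e\sqrt{\mu-e})$. The function $\dot Y^2/(\mu\,\partial_\mu Y)$ has the same polar part. Since $\Omega$ is holomorphic at $e$ and $\dot Y=\mu P/\nu$, we obtain
\[
\Res_eF\Omega=\Res_e\frac{\dot Y^2r\,d\mu}{\mu}=2\Res_{\mu=e}\frac{\mu P^2r}{R}.
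\]
The factor $2$ arises because $e$ is a branch point.

Cut $\Gamma$ along a canonical homology basis whose $a$-cycles are homologous to the $a_k$. Choose the cuts to avoid the poles and the two arcs over $[\mu_2,\mu_1]$, and let $F$ be a primitive of $\eta$ on the cut surface. Both $\eta$ and $\Omega$ have zero $a$-periods. By Riemann's bilinear relation, the residues of $F\Omega$ add up to zero. The four poles of $\Omega$ contribute $2\int_{O_1}^{O_2}\eta$. Hence
\begin{equation}\label{res}
H''[P]=-\sum_e\Res_{\mu=e}\frac{\mu P^2r}R=\sum_{k=0}^n\frac{b_kc_k}{R(c_k)}P(c_k)^2 .
\end{equation}
The second equality is the residue theorem, as $\mu P^2r/R=O(\mu^{-2})$ at infinity. All the $R(c_k)$ are positive, and $c_0<0<c_1<\dots<c_n$. This proves part 1 on $\cO$.

\medskip
\emph{Step 3: closed gaps.} Let $J\in\cO$ tend to a boundary point at which $\Delta_k$ is closed. Write $\Delta_k=[m-\ell,m+\ell]$. On this gap
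\[
dY=\frac{(\mu-c_k)\,\phi(\mu)\,d\mu}{\sqrt{\ell^2-(\mu-m)^2}},
\]
where $\phi$ tends uniformly to a nonzero constant. From $\int_{\Delta_k}dY=0$ we get $c_k=m+o(\ell)$. Put $r_k=r-b_k/(\mu-c_k)$. From $\int_{\Delta_k}(r-r_k(c_k))\,dY=0$ we get
\[
b_k=-\tfrac12\ell^2\bigl(r_k'(c_k)+o(1)\bigr).
\]
Also $R(c_k)=-\frac12\ell^2(R''(c_k)+o(1))$. So the $k$th coefficient in \eqref{res} tends to
\begin{equation}\label{closed}
m_k=\frac{c_k\,r'(c_k)}{R''(c_k)},
\end{equation}
evaluated at the boundary point. This is positive, since $r'(c_k)<0$ and $R''(c_k)<0$. The coefficients for $k=0$ and for the gaps that stay open are continuous. This completes part 1.

\medskip
\emph{Step 4: a negative direction.} Let $\tau=0$, let $\Delta_j$ be open, and take
\[
P=\prod_{k<j}(\mu-e_k^+)\prod_{k>j}(\mu-e_k^-).
\]
This polynomial vanishes at the closed gaps, so $\delta J_k=0$ whenever $J_k=0$. Since $e_0=0$, the function $\mu P^2/R$ has no pole at $e_0$. Its poles are simple, and they are endpoints of open gaps. They are the $e_k^-$ with $k\le j$, where the residue is positive, and the $e_k^+$ with $k\geq j$, where it is negative. These residues add up to zero. By \eqref{squares} and the residue theorem, for every real $t$,
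\[
H''[P]=-\sum_e\bigl(r(e)-t\bigr)\Res_{\mu=e}\frac{\mu P^2}R .
\]
Choose $t=r(e_j^+)$. Then $e_j^+$ is the one further root of $\tilde Q-tQ$ allowed by $(*)$. So on $(0,\infty)$ the function $r-t$ changes sign only at $e_j^+$, and at one zero and one pole inside each open gap. As $r'(e_j^+)<0$, we have $r(e_k^-)>t$ for $k\le j$ and $r(e_k^+)<t$ for $k>j$. Every term of the sum is therefore nonnegative, and the term at $e_j^-$ is positive. Hence $H''[P]<0$, which is part 2.

\medskip
\emph{Step 5: the origin.} At $J=0$ we have $r=r_\infty+b_0/(\mu-c_0)$ and $R=-c(\mu-e_0)\prod_{k\geq1}(\mu-c_k)^2$. For $0\le k\le n$ put
\[
X_k=P(c_k)\Big/\prod_{0\le i\le n,\ i\ne k}(c_k-c_i).
\]
Then $\sum_{k=0}^nX_k=0$, because $\deg P<n$. Substituting \eqref{closed} and $m_0=b_0c_0/R(c_0)$ into \eqref{squares} gives $b_0/c$ times \eqref{origin}. This is part 3.\qed

\subsection{Proof of Lemma \ref{L:grad}}
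We have $\partial H/\partial J_j=\int_{\mu_1}^{\mu_2}P_j\,d\mu/\nu$. The polynomial $P_j$ has a root in each gap other than $\Delta_j$, and so it has no other roots. Its sign is $(-1)^j$ on $\Delta_j$, hence it is negative for $\mu<0$. As $\mu_2<\mu_1$, the integral is positive.

For the other claims we may assume $J\in\cO$, by continuity. Let $E=\{\mu\in\R:R(\mu)\le0\}\subset[0,\infty)$. On $\C\setminus E$ take the branch of $\nu$ that is positive for $\mu<0$. Its sign on $\Delta_k$ is $(-1)^k$. Put
\[
\chi(\mu)=\operatorname{Re}\int_{e_0}^\mu\psi_j .
\]
Since $\psi_j$ is imaginary along $E$, the function $\chi$ is single valued and harmonic on $\C\setminus E$. It extends continuously to the Riemann sphere. On $E$ it equals $0$ to the left of $\Delta_j$ and $\pi$ to the right. Thus $0\le\chi\le\pi$, and $\partial H/\partial J_j=\chi(\mu_2)-\chi(\mu_1)\le\pi$.

Let $|J|\to\infty$. Then $\|T\|\to\infty$, and along a subsequence $T/\|T\|\to T_\infty\ne0$. Let $\Sigma$ be the finite set of roots of $T_\infty$ in $[0,\infty)$. Every compact subset of $\C\setminus\Sigma$ is eventually disjoint from $E$. Along a further subsequence, $\chi$ therefore converges locally uniformly to a bounded harmonic function on $\C\setminus\Sigma$. Such a function is constant. Hence $\chi(\mu_2)-\chi(\mu_1)\to0$.\qed

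\end{document}
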